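\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\AD}{\mathrm{A}(\mathbb{D})}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
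\newcommand{\row}[2]{[\,#1\ \ #2\,]}
\newcommand{\tri}[3]{\left[\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right]}

\begin{document}

\title[Commutant lifting and factorization]{Commutant lifting, Ando's theorem and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which unital operator algebras satisfy the commutant lifting
theorem, and which satisfy Ando's theorem. In each case the answer is a
factorization property of finite matrices over the algebra that makes no
reference to representations. Strong commutant lifting is equivalent to the
existence of outer factors. The identity
$\A\otimes_{\min}\AD=\A\otimes_{\max}\AD$ is equivalent to a Riesz factorization.
Lifting to prescribed maximal dilations is equivalent to a refinement property.
No hypothesis is placed on the algebra. As applications, we answer questions of
Davidson and Katsoulis, and we identify the algebras all of whose semicrossed
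products embed in those of the C*-envelope.
\end{abstract}

\subjclass[2020]{47L55, 47A20, 47A68, 46L07}
\keywords{commutant lifting, Ando's theorem, outer factorization, Riesz
factorization, Hilbert module, semicrossed product}
\maketitle
\tableofcontents

\section{Introduction}

The commutant lifting theorem of Sz.-Nagy and Foia\c{s} \cite{SF} and the
dilation theorem of Ando \cite{Ando} are statements about the disk algebra.
Both make sense for an arbitrary unital operator algebra $\A$, and both hold
for some algebras and fail for others. The purpose of this paper is to say
exactly when they hold. We work in the framework of Davidson and Katsoulis
\cite{DK}, who separated the possible formulations and studied the relations
among them.

\subsection*{Commutant lifting}
The lifting problem for general algebras was set up by Douglas and Paulsen
\cite{DouP} and by Muhly and Solel \cite{MS}. Positive answers have been found
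one class at a time. They include nest algebras \cite{PPnest}, the
non-commutative disk algebras \cite{Pop}, tensor algebras of C*-correspondences
\cite{MStensor} and commuting row contractions \cite{BTV,DL}.
Conditions which are also necessary have been available only within special
families, such as incidence algebras \cite{MS} and, for the closely related
interpolation problems, multiplier algebras \cite{AM,McT}.

Say that $\A$ has \emph{outer factorization} if, whenever $x$ and $c$ are matrices
over $\A$ with $\big\|\col xc\big\|<1$, there are rectangular matrices $y$ and $z$
over $\A$ such that
\[
 zy=1,\qquad \|xz\|<1\qquad\text{and}\qquad
 \left\|\begin{bmatrix}y\\c\end{bmatrix}\right\|<1 .
\]
Thus $x=(xz)y$ is a contraction times a left invertible matrix, and the left
invertible factor obeys the same constraint as $x$. Our first main result,
Theorem~\ref{T:outer}, is that
\emph{$\A$ has the strong commutant lifting property (SCLT) if and only if it has
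outer factorization.}
The original Douglas--Paulsen form of the problem, which uses Shilov modules, has
a parallel solution that also computes the best lifting constant
(Theorem~\ref{T:shilov}).

One may instead try to lift to a prescribed maximal dilation. This property is
called SMCLT. We show in Theorem~\ref{T:max} that it is equivalent to an abstract
Nehari theorem, and to a refinement property for factorizations. It follows that
SMCLT implies SCLT for both $\A$ and $\A^*$, which was left open in \cite[\S5]{DK}.

\subsection*{Ando's theorem}
Following Paulsen and Power \cite{PPtensor}, we take Ando's theorem for $\A$ to be
the identity
\[ \A\otimes_{\min}\AD=\A\otimes_{\max}\AD . \]
It is equivalent to the isometric commutant lifting property (ICLT) of \cite{DK}.
The incidence algebras which satisfy it are the bilateral tree algebras
\cite{DPP,Dav}.

Say that $\A$ has \emph{Riesz factorization} if, whenever
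$\big\|\tri abc\big\|<1$, one can write
\[
 b=uv\qquad\text{with}\qquad \big\|\row au\big\|<1
 \quad\text{and}\quad \left\|\begin{bmatrix}v\\c\end{bmatrix}\right\|<1,
\]
all matrices being over $\A$. For scalar functions, this splits a bound
$|b|^2<(1-|a|^2)(1-|c|^2)$ between two analytic factors.
Our second main result, Theorem~\ref{T:ando}, is that
\emph{$\A$ satisfies Ando's theorem if and only if it has Riesz factorization.}
The general description of the maximal norm by Blecher and Paulsen \cite{BP}
involves products of unbounded length. Here two factors suffice, and the disk
algebra no longer appears.

Davidson and Katsoulis ask whether every semi-Dirichlet algebra has their Ando
property \cite[\S7]{DK}. In Section~\ref{S:dirichlet} we exhibit a Dirichlet
algebra which has SCLT and SMCLT, but fails even ICLT.

\subsection*{Semicrossed products}
A central problem of \cite{DK} is to find properties of $\A$ which force
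$\A\times_\alpha\bZ_+$ to embed in the semicrossed product of the C*-envelope.
For endomorphisms, the sufficient condition given there is SMCLT together with a
Fuglede property. Theorem~\ref{T:scp} shows that the embedding holds for all
$\alpha$ exactly when $\A$ has Riesz factorization.

\subsection*{Methods}
The idea of deriving a lifting theorem from a factorization by duality is
Sarason's \cite{Sar}. Our converses use a weighted form of the module Haagerup norm
\cite{BMP} and the standard argument which dominates a functional on it by two
states \cite{EK}. Pairs $y,z$ with $zy=1$ and prescribed moduli occur in the
generalizations of logmodularity due to Blecher and Jarosz \cite{BJ} and Blecher and
Labuschagne \cite{BL}. Such conditions require many elements of the C*-envelope to
be moduli of analytic elements. The extra matrices $a$ and $c$ in our conditions
remove this requirement, and Lemma~\ref{L:extremal} shows that they are enough to
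detect extremal modules.

We do not characterize the properties CLT, WCLT and MCLT of \cite{DK}, in which the
dilation may depend on the operator being lifted. For this reason the Ando property
of \cite{DK}, which includes CLT, is characterized only in the presence of SCLT
(Corollary~\ref{C:both}).

\section{A review of Hilbert modules}

Throughout, $\A$ is a unital norm closed operator algebra, regarded as a subalgebra
of its C*-envelope $\fA$. Matrices are finite, may be rectangular, and have sizes
for which the formulas make sense. For self-adjoint elements, $f<g$ means that $g-f$
is positive and invertible. See \cite{Paul} for background.

A \emph{module} is a Hilbert space with a unital completely contractive
representation of $\A$. If $x\in\fM_{m,n}(\A)$ and $\xi\in H^n$, we write
$x\xi\in H^m$, and $x^*$ acts as the adjoint of this operator. Module maps act on
tuples coordinatewise. We write $[\A\xi]$ and $[\A^*\xi]$ for the invariant and
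coinvariant subspaces generated by the coordinates of $\xi$, and similarly for
subspaces. A coinvariant subspace is a module by compression.

\subsection*{Dilations}
A module $K\supset H$ is a \emph{dilation} of $H$ if its action compresses to that
of $H$. It is a \emph{coextension} if $H$ is also coinvariant, that is, if $P_H$ is a
module map. In any dilation, $[\A H]$ is a coextension of $H$, and for $\xi\in H^n$
the norms $\|x\xi\|$ and $\|x^*\xi\|$ are at least as large as they are in $H$.

A module is \emph{extremal} if it is reducing in each of its coextensions, and
\emph{maximal} if it is reducing in each of its dilations. An extremal module is
therefore invariant in each of its dilations. A maximal module is extremal for both
$\A$ and $\A^*$, and direct sums of maximal modules are maximal. Every module has an
extremal coextension and a maximal dilation \cite{DM}. A \emph{Shilov module} is an
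$\A$-invariant subspace of a $*$-representation of $\fA$. We do not assume that
$*$-representations of $\fA$ are maximal.

A coextension $K$ of $H$ is \emph{fully extremal} if $K$ is reducing in every
dilation of $K$ in which $H$ is coinvariant. Such a $K$ is extremal, and an extremal
module is a fully extremal coextension of itself. We use two facts from
\cite[\S3]{DK}.
\begin{itemize}
\item[(F1)] Every coextension of $H$ has a dilation which is a fully extremal
coextension of $H$.
\item[(F2)] If $K_i$ is a fully extremal coextension of $H_i$ for $i=1,2$, then
$K_1\oplus K_2$ is one of $H_1\oplus H_2$. If $L$ is maximal, then $K_1\oplus L$ is
one of $H_1$.
\end{itemize}

\subsection*{Lifting properties}
In the following definitions, taken from \cite{DK}, $H$ ranges over all modules and
$X$ over all contractive module maps on $H$. A \emph{lifting} of $X$ to a coextension
$K$ is a module map $Y$ on $K$ with $P_HY=XP_H$.
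\begin{itemize}
\item \emph{SCLT}: $X$ has a contractive lifting to every fully extremal coextension.
\item \emph{SMCLT}: on every maximal dilation there is a contractive module map $Y$
with $P_HaY^n|_H=aX^n$ for $a\in\A$ and $n\ge0$.
\item \emph{ICLT}: $X$ has an isometric lifting to some coextension.
\item \emph{The Ando property}: $X$ has an isometric lifting to some fully extremal
coextension.
\end{itemize}
We say that $\A$ has SCLT* if $\A^*$ has SCLT.

If $\|c\|<1$, put $\Delta_c=(1-c^*c)^{-1/2}$. For $\|a\|,\|c\|<1$ we have, in any
C*-algebra,
\begin{equation}\label{E:defect}
\begin{gathered}
 \big\|\col vc\big\|<1\iff\|v\Delta_c\|<1,\qquad
 \big\|\row au\big\|<1\iff\|\Delta_{a^*}u\|<1,\\
 \big\|\tri abc\big\|<1\iff\|\Delta_{a^*}b\Delta_c\|<1 .
\end{gathered}
\end{equation}
The first two are immediate, and the third follows by applying them in turn.

\section{Duality}

The first two lemmas turn the failure of a factorization into a module map.

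\begin{lem}\label{L:sep}
Let $b\in\fM_{m,n}(\A)$, $s\in\fM_{p,m}(\fA)$ and $t\in\fM_{n,r}(\fA)$. Suppose that
there is no factorization $b=uv$ over $\A$ with $\|su\|<1$ and $\|vt\|<1$. Then there
are $*$-representations of $\fA$ on $K_1$ and $K_2$, unit vectors $\xi_0\in K_1^r$ and
$\eta_0\in K_2^p$, and a linear functional $\phi$ on $\fM_{m,n}(\A)$ such that
$\phi(b)\ge1$ and
\[
 |\phi(uv)|\le\|vt\xi_0\|\,\|u^*s^*\eta_0\|
 \qquad\text{for } u\in\fM_{m,1}(\A),\ v\in\fM_{1,n}(\A).
\]
\end{lem}

\begin{proof}
For $w\in\fM_{m,n}(\A)$, set
\[
 \nu(w)=\inf_{w=uv}\|su\|\,\|vt\|=\inf_{w=uv}\tfrac12\big(\|su\|^2+\|vt\|^2\big),
\]
where $u,v$ are matrices over $\A$ of any inner size. The infima agree by scaling.
The identity $uv+u'v'=\row{u}{u'}\col{v}{v'}$ shows that $\nu$ is a seminorm, and
$\nu(b)\ge1$ by hypothesis. Choose $\phi$ with $|\phi|\le\nu$ and $\phi(b)=\nu(b)$.

Let $\Sigma$ be the product of the state spaces of $\fM_r(\fA)$ and $\fM_p(\fA)$.
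By the same identity, the continuous affine functions
\[
 F_{u,v}(\omega_1,\omega_2)=\omega_1(t^*v^*vt)+\omega_2(suu^*s^*)-2\re\phi(uv)
\]
form a convex cone, and none of them is strictly negative. Separating this cone from
the strictly negative functions gives a probability measure on $\Sigma$ for which
every $F_{u,v}$ has non-negative integral. At its barycentre $(\omega_1,\omega_2)$, all
$F_{u,v}$ are non-negative. Scaling and rotating $u$ and $v$ gives
\[ |\phi(uv)|^2\le\omega_1(t^*v^*vt)\,\omega_2(suu^*s^*). \]
Every $*$-representation of $\fM_r(\fA)$ is an amplification of one of $\fA$. So the
GNS constructions for $\omega_1$ and $\omega_2$ provide $K_1,K_2,\xi_0$ and $\eta_0$.
\end{proof}

\begin{lem}\label{L:map}
Let $K_1,K_2$ be modules, $\xi\in K_1^n$ and $\eta\in K_2^m$. Let $\phi$ be a linear
functional on $\fM_{m,n}(\A)$ with $|\phi(uv)|\le\|v\xi\|\,\|u^*\eta\|$ for all columns
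$u$ and rows $v$. Then there is a contractive module map $X:[\A\xi]\to[\A^*\eta]$ such
that $\phi(b)=\ip{Xb\xi,\eta}$ for all $b$.
\end{lem}

\begin{proof}
The formula $\ip{Xv\xi,u^*\eta}=\phi(uv)$ defines a contraction. For $a\in\A$,
\[ \ip{Xav\xi,u^*\eta}=\phi(uav)=\ip{Xv\xi,a^*u^*\eta}, \]
so $X$ is a module map. Now write $b$ as the sum of its rows.
\end{proof}

In the other direction, we need a test for the existence of a lifting. This is
Sarason's duality argument, with the relations among vectors recorded by matrices
over $\A$.

\begin{lem}\label{L:extend}
Let $M$ be invariant in a module $K_1$, let $N$ be coinvariant in a module $K_2$, and
let $X:M\to N$ be a module map. Suppose that
\begin{equation}\label{E:test}
 |\ip{Xx'\zeta,x^*\theta}|\le\|v\zeta\|\,\|u^*\theta\|
\end{equation}
whenever $xx'=uv$ over $\A$, and $\zeta\in K_1^n$ and $\theta\in K_2^m$ are such that
$x'\zeta$ has coordinates in $M$ and $x^*\theta$ has coordinates in $N$. Then there is a
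contractive module map $Y:K_1\to K_2$ with $P_NY|_M=X$.
\end{lem}

\begin{proof}
Write $\xi\eta^*$ for the rank one operator $\ip{\cdot,\eta}\xi$. Consider a finite sum
\[
 T=\sum_i\xi_i\eta_i^*+\sum_j\big((a_j\alpha_j)\beta_j^*-\alpha_j(a_j^*\beta_j)^*\big),
\]
where $\xi_i\in M$, $\eta_i\in N$, $\alpha_j\in K_1$, $\beta_j\in K_2$ and $a_j\in\A$.
We claim that $|\sum_i\ip{X\xi_i,\eta_i}|\le\|T\|_1$. Given this, the Hahn--Banach
theorem provides a contraction $Y$ with
$\operatorname{tr}(YT)=\sum_i\ip{X\xi_i,\eta_i}$ for all such $T$. That says that $Y$ is
a module map and $P_NY|_M=X$.

Write $T=\sum_l\mu_l\nu_l^*$ with $\|\mu\|\,\|\nu\|=\|T\|_1$. Let $\zeta$ and $\theta$ be
bases for the spans of all the vectors of $K_1$ and $K_2$, respectively, which occur in
the two expressions for $T$. Write such a vector $w$ as $[w]\zeta$ with a scalar row
$[w]$, or as $[w]^*\theta$ with a scalar column $[w]$. Put
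\[
 r_j=a_j[\alpha_j]-[a_j\alpha_j]\qquad\text{and}\qquad
 s_j=[a_j^*\beta_j]-[\beta_j]a_j .
\]
These are a row and a column over $\A$, and $r_j\zeta=0$ and $s_j^*\theta=0$. Comparing the
coefficients of the independent operators $\zeta_p\theta_q^*$ in $T$ gives
\[
 \sum_i[\eta_i][\xi_i]=\sum_l[\nu_l][\mu_l]+\sum_j[\beta_j]r_j+\sum_js_j[\alpha_j].
\]
This has the form $xx'=uv$. Here $x$ has columns $[\eta_i]$ and $x'$ has rows $[\xi_i]$,
while $u$ has columns $[\nu_l],\ \ep[\beta_j],\ \ep^{-1}s_j$ and $v$ has rows
$[\mu_l],\ \ep^{-1}r_j,\ \ep[\alpha_j]$. By \eqref{E:test},
\[
 \Big|\sum_i\ip{X\xi_i,\eta_i}\Big|^2\le
 \big(\|\mu\|^2+\ep^2\|\alpha\|^2\big)\big(\|\nu\|^2+\ep^2\|\beta\|^2\big).
\]
Let $\ep\to0$.
\end{proof}

If $\col wc$ is a contraction, then $\|w\zeta\|^2\le\|\zeta\|^2-\|c\zeta\|^2$ in every
module. The last lemma says that in an extremal module, every norm $\|v\zeta\|$ is
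computed by bounds of this kind.

\begin{lem}\label{L:extremal}
Let $P$ be an extremal module, $v\in\fM_{k,n}(\A)$, $\zeta\in P^n$ and $\ep>0$. Then there
are matrices $g$ and $c$ over $\A$ and a tuple $\zeta_0$ in $P$ such that
\[
 \zeta=g\zeta_0,\qquad \big\|\col{vg}{c}\big\|<1\qquad\text{and}\qquad
 \|\zeta_0\|^2-\|c\zeta_0\|^2<\|v\zeta\|^2+\ep .
\]
\end{lem}

\begin{proof}
Let $F\subset P$ be a finite dimensional subspace containing the coordinates of $\zeta$.
Let $e=(e_1,\dots,e_p)$ be an orthonormal basis of $F$, and write $\zeta=\gamma e$ with
$\gamma$ a scalar matrix. For self-adjoint $D\in\fM_p(\fA)$, put
\[ \lambda(D)=\inf\{\re\ip{fe,e}: f\in\fM_p(\A),\ \re f\ge D\}. \]
This is finite and sublinear, since $\re f\ge0$ implies $\re\ip{fe,e}\ge0$. Let
$r_F=\lambda(\gamma^*v^*v\gamma)$. We first show that $\inf_Fr_F\le\|v\zeta\|^2$.

Choose a hermitian functional $\omega\le\lambda$ with $\omega(\gamma^*v^*v\gamma)=r_F$.
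It is positive, and $\omega(f)=\ip{fe,e}$ for $f\in\fM_p(\A)$. Hence
$\ip{\psi_F(d)e_j,e_i}=\omega(E_{ij}\otimes d)$ defines a unital completely positive map
$\psi_F:\fA\to\mathcal B(F)$; see \cite[Chapter~6]{Paul}. It extends the compression to
$F$ of the action of $\A$, and $\ip{\psi_F(v^*v)\zeta,\zeta}=r_F$. Let
$\psi:\fA\to\mathcal B(P)$ be a point-weak* cluster point of the $\psi_F$ as $F$
increases. It is unital and completely positive, and it extends the action of $\A$.
Since $P$ is extremal, it is $\A$-invariant in the Stinespring dilation of $\psi$.
Therefore
\[ \|v\zeta\|^2=\ip{\psi(v^*v)\zeta,\zeta}\ge\inf_Fr_F . \]

So we may choose $F$ and $f$ with $\re f>\gamma^*v^*v\gamma$ and
$\re\ip{fe,e}<\|v\zeta\|^2+\ep$. The matrix $h=\frac12(1+f)$ is invertible in $\fM_p(\A)$,
because $\|1-\delta h\|<1$ for small $\delta>0$. Put
\[ c=\tfrac12(1-f)h^{-1},\qquad g=\gamma h^{-1},\qquad \zeta_0=he . \]
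Then $g\zeta_0=\zeta$ and $\|\zeta_0\|^2-\|c\zeta_0\|^2=\re\ip{fe,e}$. Finally,
\[ h^*\big(1-c^*c-(vg)^*vg\big)h=\re f-\gamma^*v^*v\gamma>0 . \qedhere\]
\end{proof}

\section{Outer Factorization and Commutant Lifting}

\begin{defn}
The algebra $\A$ has \emph{outer factorization} if for all matrices $x,c$ over $\A$ with
$\big\|\col xc\big\|<1$ there are matrices $y,z$ over $\A$ with $zy=1$, $\|xz\|<1$ and
$\big\|\col yc\big\|<1$.

A module $P$ is \emph{projective} if for every contractive module map $X:P\to N$ and every
coextension $N'$ of $N$ there is a contractive module map $Y:P\to N'$ with $P_NY=X$.
\end{defn}

These are the strongly orthogonally projective modules of \cite{MS}.

\begin{thm}\label{T:outer}
For a unital operator algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ has SCLT.
\item Every extremal module is projective.
\item $\A$ has outer factorization.
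\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i). If $K$ is a fully extremal coextension of $H$, apply the
projectivity of $K$ to $XP_H:K\to H$.

(i)$\Rightarrow$(ii). Let $K$ be a fully extremal coextension of a module $N$, and put
$C=[\A N]$ and $R=K\ominus C$. We claim that $C$ is reducing. The subspaces $N$ and $R$ are
orthogonal and coinvariant. So $K$ is a coextension of the module direct sum $N\oplus R$.
It is fully extremal as such, because $N$ is coinvariant in any dilation in which
$N\oplus R$ is. By SCLT, $1\oplus(-1)$ has a contractive lifting $W$. Being a contraction,
$W$ equals $1$ on $N$ and $-1$ on $R$. Being a module map, it equals $1$ on $C$. Thus
$P_C=\frac12(1+W)$ is a module map.

Now let $P$ be extremal, let $X:P\to N$ be a contractive module map, and let $N'$ be a
coextension of $N$. By (F1), we may take $K$ to be a dilation of $N'$. By (F2), $K\oplus P$
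is a fully extremal coextension of $N\oplus P$. Lift $\tri0X0$, and let $Y:P\to K$ be the
upper right corner of the lifting. It is a contractive module map with $P_NY=X$. Since
$P_{N'}$ is a module map on $[\A N']\supset C$, the map $P_{N'}P_CY$ is as required.

(ii)$\Rightarrow$(iii). Suppose that $\big\|\col xc\big\|<1$ and that no suitable $y,z$
exist. By \eqref{E:defect}, Lemma~\ref{L:sep} applies with $b=1$, $s=x$ and $t=\Delta_c$.
Put $\xi=\Delta_c\xi_0$ and $\eta=x^*\eta_0$, and let $M=[\A\xi]$ and $N=[\A^*\eta]$.
Lemma~\ref{L:map} gives a contractive module map $X:M\to N$ with $\ip{X\xi,\eta}\ge1$.

Let $P$ be an extremal coextension of $M$. Since $K_2$ is a coextension of $N$, there is a
contractive module map $Y:P\to K_2$ with $P_NY=XP_M$. Computing $x\xi$ in $P$, we get
\[ 1\le\ip{Y\xi,x^*\eta_0}=\ip{Yx\xi,\eta_0}\le\|x\xi\|_P . \]
This contradicts
\[ \|x\xi\|_P^2<\|\xi\|^2-\|c\xi\|_P^2\le\|\xi\|^2-\|c\xi\|_M^2=\|\xi_0\|^2=1 . \]

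(iii)$\Rightarrow$(ii). Let $P$ be extremal, let $X:P\to N$ be a contractive module map,
and let $N'$ be a coextension of $N$. We verify \eqref{E:test} with $M=K_1=P$ and $K_2=N'$.
Put $\theta'=u^*\theta$. Then $v^*\theta'=x'^*x^*\theta$ has coordinates in $N$, and
\begin{equation}\label{E:reduce}
 \ip{Xx'\zeta,x^*\theta}=\ip{X\zeta,v^*\theta'} .
\end{equation}
Take $g$, $c$ and $\zeta_0$ from Lemma~\ref{L:extremal}. Outer factorization of
$\col{vg}c$ gives $y,z$ with $zy=1$, $\|vgz\|<1$ and $\big\|\col yc\big\|<1$. Since
$\zeta=gzy\zeta_0$,
\[
 |\ip{X\zeta,v^*\theta'}|=|\ip{Xy\zeta_0,(vgz)^*\theta'}|\le\|y\zeta_0\|\,\|\theta'\| .
\]
Moreover $\|y\zeta_0\|^2\le\|\zeta_0\|^2-\|c\zeta_0\|^2<\|v\zeta\|^2+\ep$. Let $\ep\to0$
and apply Lemma~\ref{L:extend}.
\end{proof}

A strict contraction over a quotient algebra lifts to a strict contraction, so the
criterion passes to quotients.

\begin{cor}\label{C:quotient}
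If $\A$ has SCLT, then so does its quotient by any proper closed ideal.
\end{cor}

Douglas and Paulsen ask for liftings to all Shilov coextensions. This happens when the
outer factor of $x$ can be chosen with nearly the same modulus as $x$.

\begin{thm}\label{T:shilov}
For a unital operator algebra $\A$ and $\kappa\ge1$, the following are equivalent:
\begin{enumerate}
\item If $X:M\to N$ is a contractive module map and $M',N'$ are Shilov coextensions of
$M,N$, then there is a module map $Y:M'\to N'$ with $P_NY=XP_M$ and $\|Y\|\le\kappa$.
\item For every $x\in\fM_{m,n}(\A)$ and $\ep>0$, there are matrices $y,z$ over $\A$ with
$zy=1$, $\|xz\|\le\kappa$ and $y^*y\le x^*x+\ep$ in $\fM_n(\fA)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (i) holds and (ii) fails. Apply Lemmas~\ref{L:sep} and \ref{L:map} with $b=1$,
$s=x/\kappa$ and $t=(x^*x+\ep)^{-1/2}$. The modules $[\A t\xi_0]$ and $K_2$ are Shilov, so
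$X$ lifts to $Y:[\A t\xi_0]\to K_2$ with $\|Y\|\le\kappa$. Then
$1\le\kappa^{-1}\ip{Yxt\xi_0,\eta_0}\le\|xt\|<1$, which is absurd.

Assume (ii). We verify \eqref{E:test} for $X'=\kappa^{-1}XP_M:M'\to N$. Apply (ii) to $v$.
Since $M'$ is Shilov, $\|y\zeta\|^2\le\|v\zeta\|^2+\ep\|\zeta\|^2$. As in
\eqref{E:reduce}, the left side of \eqref{E:test} equals
\[ |\ip{X'y\zeta,(vz)^*u^*\theta}|\le\|y\zeta\|\,\|u^*\theta\| . \]
Let $\ep\to0$ and apply Lemma~\ref{L:extend}.
\end{proof}

\begin{cor}
Suppose that a function algebra satisfies Theorem~\ref{T:shilov}\textup{(i)} for some
finite $\kappa$. Then each character has a unique Jensen measure on the Shilov boundary.
In particular, no finite $\kappa$ works for the ball or polydisk algebra in two or more
variables.
\end{cor}

\begin{proof}
Let $m_1,m_2$ be Jensen measures for $\chi$. Pairing with constant unit vectors shows that
$\log\|\chi(y)\|\le\int\log\|y\|\,dm_i$ for every row or column $y$ over $\A$. Let $x$ be
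the $n$th tensor power of $\col1a$, and let $w=1+|a|^2$. With $\ep=1$, condition (ii) gives
a column $y$ and a row $z$ with $zy=1$, $\|y\|^2\le2w^n$ and $\|z\|^2\le\kappa^2w^{-n}$
pointwise. Hence
\[
 0\le\log\|\chi(y)\|^2+\log\|\chi(z)\|^2\le\log(2\kappa^2)+n\int\log w\,d(m_1-m_2).
\]
Letting $n\to\infty$ and using symmetry, we see that the integral vanishes. Replacing $a$
by $\delta a$ and letting $\delta\to0$ gives $\int|a|^2d(m_1-m_2)=0$. So $m_1=m_2$ by
polarization and the Stone--Weierstrass theorem. For the ball and polydisk, normalized arc
length on each circle $\bT p$, with $p$ in the Shilov boundary, is a Jensen measure for the
origin.
\end{proof}

\section{Maximal Commutant Lifting}

\begin{defn}
The algebra $\A$ has the \emph{refinement property} if, whenever
\[ xx'=uv,\qquad \big\|\row au\big\|<1\qquad\text{and}\qquad\big\|\col vc\big\|<1 \]
for matrices over $\A$, there are $y,z$ over $\A$ such that
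\[ zy=1,\qquad \big\|\row a{xz}\big\|<1\qquad\text{and}\qquad\big\|\col{yx'}c\big\|<1 . \]
\end{defn}

In other words, bounds satisfied by one factorization can be achieved by inserting $zy$ into
any other. Condition (ii) below is Nehari's theorem, stated for modules.

\begin{thm}\label{T:max}
For a unital operator algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ has SMCLT.
\item If $K_1,K_2$ are maximal, $M\subset K_1$ is invariant and $N\subset K_2$ is
coinvariant, then every contractive module map $X:M\to N$ equals $P_NY|_M$ for a
contractive module map $Y:K_1\to K_2$.
\item $\A$ has the refinement property.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Apply SMCLT to $\tri0X0$ on $N\oplus M$ and the maximal dilation
$K_2\oplus K_1$, and take the upper right corner.

(ii)$\Rightarrow$(i). Let $K$ be a maximal dilation of $H$, and let $X$ be a contractive
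module map on $H$. Then $XP_H$ is a module map from $[\A H]$ to $[\A^*H]$. So there is a
contractive module map $Y$ on $K$ with
\begin{equation}\label{E:nehari}
 P_{[\A^*H]}\,Y|_{[\A H]}=XP_H .
\end{equation}
The invariant subspace $K_+=[\A H]\ominus H$ is orthogonal to the coinvariant subspace
$K_-=[\A^*H]\ominus H$. Write $K=K_-\oplus H\oplus R\oplus K_+$. Then $H\oplus R$ is
semi-invariant. It is a module direct sum, since $H\oplus K_+$ and $R\oplus K_+$ are both
invariant.

By \eqref{E:nehari} for $H\oplus R$, some contractive module map $W$ on $K$ compresses to
$1\oplus(-1)$. Then $W=-1$ on $R$, $W=1$ on $[\A H]$, and $W^*=1$ on $[\A^*H]$. A
contraction and its adjoint have the same fixed vectors, so $W=1-2P_R$. Thus $R$ is
reducing, and we may replace $Y$ by $P_R^\perp YP_R^\perp$. Now \eqref{E:nehari} shows that
$Y$ leaves $H\oplus K_+$ and $K_+$ invariant and compresses to $X$ on $H$. This gives SMCLT.

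(ii)$\Rightarrow$(iii). Suppose that refinement fails for $x,x',u,v,a,c$. Apply
Lemma~\ref{L:sep} with $b=1$, $s=\Delta_{a^*}x$ and $t=x'\Delta_c$. Put
$\zeta=\Delta_c\xi_0$ and $\theta=\Delta_{a^*}\eta_0$. Then
\[
 |\phi(u'v')|\le\|v'x'\zeta\|\,\|(xu')^*\theta\|
\]
for all columns $u'$ and rows $v'$, and
\[
 \|\zeta\|^2-\|c\zeta\|^2\le1,\qquad \|\theta\|^2-\|a^*\theta\|^2\le1 .
\]
These inequalities persist when $K_1$ and $K_2$ are replaced by maximal dilations. After this
replacement, Lemma~\ref{L:map} and (ii) give a contractive module map $Y:K_1\to K_2$ with
\[
 1\le\ip{Yx'\zeta,x^*\theta}=\ip{Yv\zeta,u^*\theta}\le\|v\zeta\|\,\|u^*\theta\|<1 .
\]
This is a contradiction.

(iii)$\Rightarrow$(ii). We verify \eqref{E:test}. Take $g,c,\zeta_0$ from
Lemma~\ref{L:extremal}. The same lemma for the $\A^*$-module $K_2$ gives matrices $h,a$ over
$\A$ and a tuple $\theta_0$ with
\[
 \theta=h^*\theta_0,\qquad\big\|\row a{hu}\big\|<1,\qquad
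 \|\theta_0\|^2-\|a^*\theta_0\|^2<\|u^*\theta\|^2+\ep .
\]
Apply the refinement property to $(hx)(x'g)=(hu)(vg)$. Then
\[
 |\ip{Xx'\zeta,x^*\theta}|^2=|\ip{Xyx'g\zeta_0,(hxz)^*\theta_0}|^2
 \le\big(\|v\zeta\|^2+\ep\big)\big(\|u^*\theta\|^2+\ep\big).
\]
Let $\ep\to0$ and apply Lemma~\ref{L:extend}.
\end{proof}

This settles the question raised in \cite[\S5]{DK}.

\begin{cor}
SMCLT implies SCLT and SCLT*.
\end{cor}

\begin{proof}
If $\big\|\col xc\big\|<1$, choose $0<r<1$ with $\big\|\col{x/r}c\big\|<1$. Refinement of
$x\cdot1=(r1)(x/r)$, with $a=0$, is an outer factorization. The refinement property for $\A$
is the same as for $\A^*$, so Theorem~\ref{T:outer} applies to both algebras.
\end{proof}

\section{Riesz Factorization and Ando's Theorem}

The identity $\A\otimes_{\min}\AD=\A\otimes_{\max}\AD$ means that for every contractive module
map $X$ on a module $H$, the map $\sum a_k\lambda^k\mapsto\sum a_kX^k$ is completely
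contractive for the norm of $\mathrm C(\bT,\fA)$. Its connection with triangular matrices over
$\A$ goes back to \cite{PPtensor,DPP}.

\begin{defn}
The algebra $\A$ has \emph{Riesz factorization} if for all matrices $a,b,c$ over $\A$ with
$\big\|\tri abc\big\|<1$ there are matrices $u,v$ over $\A$ with $b=uv$,
$\big\|\row au\big\|<1$ and $\big\|\col vc\big\|<1$.
\end{defn}

Let $\alpha$ be a unital completely contractive endomorphism of $\A$. A \emph{covariant pair}
is a module $H$ with a contraction $T$ satisfying $aT=T\alpha(a)$ for $a\in\A$. A covariant pair
$(K,V)$ \emph{coextends} $(H,T)$ if $K$ is a coextension of $H$ and $P_HV=TP_H$.

\begin{thm}\label{T:ando}
For a unital operator algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A\otimes_{\min}\AD=\A\otimes_{\max}\AD$.
\item $\A$ has Riesz factorization.
\item For every contractive module map $X:M\to N$, there is a module $E$ containing a copy of
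$M$ as an invariant subspace and a copy of $N$ as a coinvariant subspace, with $X=P_N|_M$.
\item For every unital completely contractive endomorphism $\alpha$, each covariant pair has a
coextension $(K,V)$ with $V$ an isometry.
\item $\A$ has ICLT.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that $\big\|\tri abc\big\|<1$ and that $b$ has no suitable
factorization. Apply Lemmas~\ref{L:sep} and \ref{L:map} with $s=\Delta_{a^*}$ and
$t=\Delta_c$. We obtain $\xi=\Delta_c\xi_0$, $\eta=\Delta_{a^*}\eta_0$ and a contractive module
map $X$ from $M=[\A\xi]$ to $N=[\A^*\eta]$ such that
\[
 \ip{Xb\xi,\eta}\ge1\qquad\text{and}\qquad
 \|\xi\|^2-\|c\xi\|^2=\|\eta\|^2-\|a^*\eta\|^2=1 .
\]
The polynomial $\tri a{\lambda b}c$ has constant norm less than $1$ on $\bT$. Evaluate it at
$\tri0X0$ on $N\oplus M$ and compress. With subscripts indicating the module, (i) gives
$\big\|\tri{a_N}{Xb_M}{c_M}\big\|<1$. By \eqref{E:defect} applied to these operators,
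$|\ip{Xb\xi,\eta}|<1$. This is a contradiction.

(ii)$\Rightarrow$(iii). Let $\mathcal T\subset\fM_2(\A)$ be the upper triangular matrices.
Define a unital map $\Theta:\mathcal T\to\mathcal B(N\oplus M)$ by
$\Theta\big(\tri abc\big)=\tri{a_N}{b_NX}{c_M}$. After a shuffle, a strict contraction in
$\fM_n(\mathcal T)$ has the form $\tri abc$ with $a,b,c\in\fM_n(\A)$. If $b=uv$ is a Riesz
factorization, then its image is a product of contractions:
\[
 \begin{bmatrix}a_N&u_N&0\\0&0&1\end{bmatrix}
 \begin{bmatrix}1&0&0\\0&X&0\\0&0&1\end{bmatrix}
 \begin{bmatrix}1&0\\0&v_M\\0&c_M\end{bmatrix}.
\]
So $\Theta$ is completely contractive. By Arveson's dilation theorem \cite{Arv}, it is a
compression of a $*$-representation of $\fM_2(\fA)$. This is the amplification to $K\oplus K$ of
a $*$-representation $\pi$ of $\fA$ on $K$. Since $\Theta(E_{11})=P_N$, the spaces $N$ and $M$ lie
in the first and second summands respectively. Regarding both as subspaces of $K$, we have
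\[
 P_N\pi(b)|_N=b_N,\qquad P_M\pi(b)|_M=b_M,\qquad P_N\pi(b)|_M=b_NX
 \qquad(b\in\A).
\]
It follows that $P_N$ is a module map on $L=[\A(M+N)]$, and that it agrees with $XP_M$ on
$[\A M]$. Hence the invariant subspace $L_0=[\A M]\ominus M$ is orthogonal to $N$ as well as to
$M$. The module $E=L\ominus L_0$ is as required.

(iii)$\Rightarrow$(iv). Write $H_\alpha$ for $H$ with $a$ acting as $\alpha(a)$. Covariance says
that $T:H_\alpha\to H$ is a module map. Start with $(E_0,T_0)=(H,T)$. Given a covariant pair
$(E_n,T_n)$, condition (iii) provides a coextension $E_{n+1}$ of $E_n$ and an isometric module map
$J_n:(E_n)_\alpha\to E_{n+1}$ with $P_{E_n}J_n=T_n$. Put $T_{n+1}=J_nP_{E_n}$. Then
$(E_{n+1},T_{n+1})$ is a covariant pair which coextends $(E_n,T_n)$, and $T_{n+1}$ is isometric
on $E_n$.

The adjoints of the operators at successive stages extend one another. So they define a covariant
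pair $(K,V)$ on the completion of $\bigcup E_n$ which coextends every $(E_n,T_n)$. For
$\xi\in E_n$ we have $\|V\xi\|\ge\|T_{n+1}\xi\|=\|\xi\|$. Thus $V$ is an isometry.

(iv)$\Rightarrow$(v). Take $\alpha=\id$.

(v)$\Rightarrow$(i). We argue as in \cite[\S7]{DK}. Let $V$ be an isometric lifting of $X$ to $K$,
and let $U$ be its minimal unitary extension. The formula $\tau(a)U^{-n}k=U^{-n}ak$ defines a
completely contractive representation commuting with $U$. Then $U$ commutes with
$\mathrm C^*(\tau(\A))$, and together they give a $*$-representation of
$\mathrm C(\bT,\mathrm C^*(\tau(\A)))$. Compress to $H$.
\end{proof}

\begin{cor}\label{C:both}
An operator algebra has SCLT and the Ando property if and only if it has both outer and Riesz
factorization.
\end{cor}

\begin{proof}
Necessity follows from Theorems~\ref{T:outer} and \ref{T:ando}. For sufficiency we use the
Sch\"affer construction, as in \cite[\S7]{DK}. Lift $X$ to a contraction $Y$ on a fully extremal
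coextension $K$. Since $K$ is extremal, Theorem~\ref{T:ando}(iii) gives a module $L$ and an
isometric module map $\col YZ:K\to K\oplus L$. Since $K$ is projective, we may replace $L$ by an
extremal coextension. The latter is invariant in its maximal dilation, so we may take $L$ to be
maximal. By (F2), $K\oplus L^{(\infty)}$ is a fully extremal coextension. The map
$(k,l_1,l_2,\dots)\mapsto(Yk,Zk,l_1,\dots)$ is an isometric lifting of $X$.
\end{proof}

\begin{eg}
Neither factorization property implies the other. The quotient $\AD/z^2\AD$ has SCLT but not ICLT
\cite[\S6]{DK}. The span of $E_{12}$, $E_{13}$ and the diagonal in $\fM_3$ has ICLT but not SCLT
\cite[\S8]{DK}. Tensor algebras of C*-correspondences have SCLT and ICLT \cite{MStensor,KK}, and
therefore admit both factorizations.
\end{eg}

\section{Semicrossed Products}

Let $\operatorname{End}_\A(\fA)$ denote the faithful unital $*$-endomorphisms of $\fA$ which leave
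$\A$ invariant. The semicrossed product $\A\times_\alpha\bZ_+$ is the universal operator algebra for
covariant pairs. The algebra $\A\times^{is}_\alpha\bZ_+$ is universal for those pairs in which the
representation is completely isometric and $T$ is an isometry.

Kakariadis and Katsoulis \cite{KK} prove, for $\alpha\in\operatorname{End}_\A(\fA)$, that
$\A\times^{is}_\alpha\bZ_+$ embeds canonically and completely isometrically in
$\fA\times_\alpha\bZ_+$, and that these two algebras have the same C*-envelope. When $\alpha$ is an
automorphism, this envelope is $\fA\times_\alpha\bZ$.

\begin{thm}\label{T:scp}
The canonical map $\A\times_\alpha\bZ_+\to\fA\times_\alpha\bZ_+$ is completely isometric for every
$\alpha\in\operatorname{End}_\A(\fA)$ if and only if $\A$ has Riesz factorization. In that case the
two semicrossed products have the same C*-envelope.
\end{thm}

\begin{proof}
Assume Riesz factorization. By Theorem~\ref{T:ando}(iv), every covariant pair is a compression of one
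in which $T$ is an isometry. To make the representation completely isometric, add the pair formed by
$\bigoplus_{n\ge0}\pi\circ\alpha^n$ and the unilateral shift, with $\pi$ faithful on $\fA$. Thus
$\A\times_\alpha\bZ_+=\A\times^{is}_\alpha\bZ_+$, and \cite{KK} applies.

Conversely, $\A\times_{\id}\bZ_+=\A\otimes_{\max}\AD$ by definition, while
$\fA\times_{\id}\bZ_+=\fA\otimes_{\min}\AD$ by \cite{Pet}. So the case $\alpha=\id$ gives
Theorem~\ref{T:ando}(i).
\end{proof}

\section{A Dirichlet example}\label{S:dirichlet}

An algebra is \emph{Dirichlet} if $\A+\A^*$ is dense in $\fA$. Let $h$ be multiplication by the
variable on $L^2[1,2]$, let $\fK$ be the compact operators, and put
\[ \A=\big\{a\oplus h^{1/2}ah^{-1/2}: a\in\bC1+\fK\big\}. \]
This is an algebra of operators on a Hilbert couple; compare Ameur \cite{Am}. We identify its elements
with their first coordinates, and write $h$ also for the amplifications of $h$. We need a
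Weyl--von Neumann type lemma.

\begin{lem}\label{L:wvn}
If $1\le h'\le2$ and $h'-h$ is compact, then for each $\delta>0$ there is a unitary $u\in1+\fK$ with
$\|u^*hu-h'\|<\delta$.
\end{lem}

\begin{proof}
Let $t_i=1+i/n$ for $0\le i\le n$. Choose a self-adjoint $h_0$ within $1/n$ of $h$ whose spectrum
consists of the $t_i$, each with infinite multiplicity. Approximate $h'-h$ within $1/n$ by a
self-adjoint $k$ supported on a finite dimensional subspace $F$ which reduces $h_0$. Round the
eigenvalues of $h_0+k$ to the nearest $t_i$. This gives $h_1$ with $\|h_1-h'\|\le4/n$ and $h_1=h_0$
on $F^\perp$.

Let $d=\dim F$, and enlarge $F$ by $d$ orthonormal eigenvectors from $F^\perp$ for each $t_i$. On the
enlarged space, each of $h_0$ and $h_1$ has between $(i+1)d$ and $(i+2)d$ eigenvalues in $[1,t_i]$.
So their increasing lists of eigenvalues differ termwise by at most $1/n$. A unitary $u$ which matches
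the eigenvectors in order, and is the identity off this space, satisfies $\|u^*hu-h'\|\le6/n$.
\end{proof}

\begin{thm}
The algebra $\A$ is Dirichlet and has SCLT, SCLT* and SMCLT. It does not have ICLT, and hence does not
have the Ando property.
\end{thm}

\begin{proof}
Suppose that a trace class pair $(s_1,s_2)$ annihilates $k\oplus h^{\pm1/2}kh^{\mp1/2}$ for all
$k\in\fK$. Then $h^{-1/2}s_2h^{1/2}=-s_1=h^{1/2}s_2h^{-1/2}$, so $s_2$ commutes with $h$. Since $h$ has
no eigenvalues, $s_2=0$ and $s_1=0$. Therefore $\A+\A^*$ is dense in $\bC1+(\fK\oplus\fK)$. It follows
that this C*-algebra is $\fA$, and that all of its $*$-representations are maximal.

We verify outer factorization. Let $\big\|\col xc\big\|<1$. Appending a small multiple of the identity
to $x$, we may suppose that $x^*x>0$. It suffices to find, for each $\delta>0$, an invertible $y$ over
$\A$ with
\begin{equation}\label{E:modulus}
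 (1-\delta)x^*x\le y^*y\le(1+\delta)x^*x\qquad\text{over }\fA .
\end{equation}
Indeed, for small $\delta$, the matrix $(1-2\delta)^{-1/2}y$ and its inverse then give an outer
factorization.

In proving \eqref{E:modulus} we may multiply $x$ on the right by an invertible scalar matrix, so assume
that its scalar part is an isometry. In the first coordinate, take the polar decomposition $x=w|x|$.
Then $|x|$ is an invertible element of $1+\fK$, and $w$ is an isometry. The operator $h'=w^*hw$
satisfies the hypotheses of Lemma~\ref{L:wvn}. Put $y=u|x|$, with $u$ as in that lemma. In the first
coordinate,
\[ y^*y=x^*x\qquad\text{and}\qquad(1-\delta)x^*hx\le y^*hy\le(1+\delta)x^*hx . \]
Multiplying the inequalities on both sides by $h^{-1/2}$ gives \eqref{E:modulus} in the second
coordinate. So $\A$ has SCLT by Theorem~\ref{T:outer}. Interchanging the two summands carries $\A^*$
onto $\A$, so $\A$ has SCLT*. For Dirichlet algebras, these two properties imply SMCLT \cite[\S5]{DK}.

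Finally, $X=(h/2)^{1/2}$ is a contractive module map from the first summand $M$ to the second summand
$N$. Suppose that $X=P_N|_M$ as in Theorem~\ref{T:ando}(iii). Both modules are maximal, so both are
reducing in $E$, and $X^*$ is a module map too. This says that $ha=ah$ for all compact $a$, which is
false.
\end{proof}

\section{Further Examples}

\subsection*{Spectral factorization}
The criteria are easy to check when positive matrices have invertible analytic factors.

\begin{prop}\label{P:szego}
Let $\A$ be a unital subalgebra of a C*-algebra $\fB$. Let $\mathcal P_n$ be the closure in $\fM_n(\fB)$
of the set of all $y^*y$ with $y$ invertible in $\fM_n(\A)$.
\begin{enumerate}
\item If $1-c^*c\in\mathcal P_n$ for every strict contraction $c\in\fM_{m,n}(\A)$ and all $m,n$, then $\A$
has SCLT and the Ando property.
\item If $\mathcal P_n$ contains all positive invertible elements for all $n$, then $\A$ also has SMCLT.
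\end{enumerate}
\end{prop}

\begin{proof}
(i) If $s^*s<1-c^*c$, there is an invertible $y$ over $\A$ with $s^*s<y^*y<1-c^*c$. Taking $s=x$ gives an
outer factorization with $z=y^{-1}$. Taking $s=\Delta_{a^*}b$ gives the Riesz factorization
$b=(by^{-1})y$.

(ii) In the refinement property, put $s=\Delta_{a^*}x$ and $t=x'\Delta_c$. Then
$\|st\|=\|\Delta_{a^*}uv\Delta_c\|<1$. Choose an invertible $y$ with $s^*s<y^*y<s^*s+\ep$. For small $\ep$ we
have $\|sy^{-1}\|<1$ and $\|yt\|<1$.
\end{proof}

In this way the matrix Fej\'er--Riesz theorem gives the theorems of Sz.-Nagy--Foia\c{s} and Ando, and
Cholesky factorization gives those of Paulsen and Power for finite nests.

\subsection*{Free semigroup algebras and complete Pick algebras}
For $1\le d\le\infty$, the non-commutative analytic Toeplitz algebra $\fL_d$ is the commutant of the right
creation operators $R_i$ on the Fock space $\mathcal F$ \cite{DP1}. The lifting theorems of \cite{Pop,BTV}
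apply to weak* continuous representations of $\fL_d$ and its quotients. No continuity is needed.

\begin{cor}
The algebra $\fL_d$ has SCLT and the Ando property. The multiplier algebra of a separable irreducible
complete Pick space has SCLT.
\end{cor}

\begin{proof}
Let $f=1-c^*c$ with $c\in\fM_{m,n}(\fL_d)$ and $\|c\|<1$. For the equivalent inner product
$\ip{f\,\cdot,\cdot}$ on $\mathcal F^n$, the $R_i$ are still isometries with orthogonal ranges. They are
still pure of multiplicity $n$, since these properties depend only on the closed spans of the ranges of
words. The Wold decomposition \cite{Pop} gives an invertible $y$ commuting with the $R_i$ such that
$y^*y=f$. So Proposition~\ref{P:szego}(i) applies. The multiplier algebras in question are completely
isometric to quotients of some $\fL_d$ \cite{AM,AP,DP2}, and Corollary~\ref{C:quotient} applies.
\end{proof}

\subsection*{Ordered groups}
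Let $G$ be a finitely generated group with a subsemigroup $S$ such that $S\cup S^{-1}=G$ and
$S\cap S^{-1}=\{e\}$. Suppose that $G$ has rapid decay: there is a polynomial $p$ with
$\|f\|_{\mathrm C^*_r(G)}\le p(r)\|f\|_2$ whenever $f$ is supported in the ball of radius $r$. Free groups of
finite rank, with any left order, are examples \cite{Haa}.

\begin{cor}
The closed span $\A$ of $S$ in $\mathrm C^*_r(G)$ has SCLT, SMCLT and the Ando property.
\end{cor}

\begin{proof}
By Proposition~\ref{P:szego}, it suffices to factor $f\in\fM_n(\bC G)$ with $0<\delta\le f\le1$. Say that $f$
is supported in the ball of radius $r$. Let $T$ be the compression to $\ell^2(S)\otimes\fM_n$ of left
multiplication by $f$, and put
\[ w=T^{-1}1=\sum_{k\ge0}(1-T)^k1 . \]
The $k$th term is supported in the ball of radius $kr$, and its $\ell^2$ norm is $O((1-\delta)^k)$. By rapid
decay, $w\in\fM_n(\A)$.

Since $Tw=1$, the element $fw$ is supported in $S^{-1}$. Its $\ell^2$ tails also decay exponentially, so
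$w^*f\in\fM_n(\A)$. Thus $q=w^*fw$ is self-adjoint and supported in $S$, and hence is a scalar matrix. It is
invertible, because $q\xi=0$ for $\xi\in\bC^n$ forces $w\xi=0$ and so $\xi=Tw\xi=0$. The isometry
$f^{1/2}wq^{-1/2}$ is unitary, since $\fM_n(\mathrm C^*_r(G))$ has a faithful trace. So
$w^{-1}=q^{-1}w^*f$ belongs to $\fM_n(\A)$, and $y=q^{1/2}w^{-1}$ satisfies $y^*y=f$.
\end{proof}

\subsection*{Free products}
Ando's theorem is also preserved by a construction which usually destroys uniqueness of dilations. For copies
of the disk algebra, the following is a case of Op\v{e}la's theorem \cite{Op}.

\begin{cor}
A unital free product of operator algebras with ICLT has ICLT.
\end{cor}

\begin{proof}
Let $X:M\to N$ be a contractive module map over the free product of the $\A_i$. For each $i$, take an
$\A_i$-module $E_i$ as in Theorem~\ref{T:ando}(iii). The inner products between $M$ and $N$ are given by $X$ in
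every $E_i$. After adding direct summands, we may assume that the spaces $E_i\ominus(M\vee N)$ have the same
dimension. So we may identify all the $E_i$ by unitaries which fix $M$ and $N$. The result is a module over the
free product in which $M$ is invariant and $N$ is coinvariant.
\end{proof}

The commuting examples of \cite{BTV,DL} are quotients of algebras in which outer factors can be chosen with the
correct modulus. We do not know whether every algebra with outer factorization is a quotient of one satisfying
Theorem~\ref{T:shilov}(ii) with $\kappa=1$.

\end{document}
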